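\documentclass[reqno,a4paper]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\JS}{\mathrm{JS}}
\newcommand{\Jc}{\mathrm{Jc}}
\newcommand{\ds}{\displaystyle}
\newcommand{\qbin}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\numberwithin{equation}{section}

\begin{document}

\title[Even order equations for $q$-classical polynomials]{A short proof of the even order $q$-differential equations for $q$-classical polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loureiro and Zeng constructed explicit $q$-differential equations of every even order for the $q$-classical polynomials, and related them to the powers of the second order operator through the $q$-Jacobi-Stirling numbers. We derive these results from one identity, which is proved by comparing two coefficients, and from a Leibniz rule. The proof uses no orthogonality, no moment functional and no weight, so it applies to all polynomial eigenfunctions of the second order operator. It also restores a $q$-factorial missing from the original formula.
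\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this note is to give a short, self-contained proof of the main theorem of Loureiro and Zeng \cite[Theorem~1]{LZ} on even order $q$-differential equations, together with its companion \cite[Theorem~2]{LZ} and their two corollaries.

We fix a complex number $q$ that is neither zero nor a root of unity. This includes the range $q\neq0$, $|q|\neq1$ of \cite{LZ}. We write
$$
(D_qf)(x):=\frac{f(qx)-f(x)}{(q-1)x},\qquad [n]_q:=\frac{q^n-1}{q-1},\qquad
\qbin{k}{\nu}{q}:=\frac{[k]_q!}{[\nu]_q!\,[k-\nu]_q!},
$$
where $[k]_q!:=[1]_q\cdots[k]_q$. Empty products equal $1$. Note that $[n]_{q^{-1}}=q^{1-n}[n]_q$ for every integer $n$.

Let $\Phi\neq0$ and $\Psi$ be polynomials with $d:=\deg\Phi\leqslant2$ and $\deg\Psi\leqslant1$. As in \cite{LZ}, we take $\Phi$ monic when $d=2$. Put $a:=\Phi''(0)/2$ and $z:=-(a+q\Psi'(0))$. The operator
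$$
\cL_q:=\Phi(x)\,D_q\circ D_{q^{-1}}-\Psi(x)\,D_{q^{-1}}
$$
sends $x^n$ to $\chi_nx^n$ plus terms of lower degree, where
\begin{equation}\label{chi}
\chi_n:=[n]_{q^{-1}}\bigl(a[n-1]_q-\Psi'(0)\bigr)=q^{-1}[n]_{q^{-1}}\bigl(a[n]_q+z\bigr).
\end{equation}
We are interested in monic polynomials $P_n$ such that
\begin{equation}\label{eigen}
\cL_q[P_n]=\chi_nP_n,\qquad \deg P_n=n.
\end{equation}
The orthogonal sequences satisfying an equation of this kind are the \emph{$q$-classical} sequences \cite{Hahn,KM}. No property other than \eqref{eigen} will be used. We abbreviate
$$
F_j(x):=\prod_{\sigma=0}^{j-1}q^{-\sigma d}\,\Phi(q^\sigma x),\qquad
\chi_n^{[j]}:=q^{-jd-1}[n]_{q^{-1}}\bigl(a[n+2j]_q+z\bigr).
$$

For differential operators, the expansion of powers by means of Jacobi-Stirling numbers is due to Everitt \emph{et al.} \cite{EKLWY}, and Loureiro \cite{Lou} treated all the classical families together. The $q$-version is the following result. Equation \eqref{main} is \cite[Theorem~1]{LZ}, with the correction explained in Remark~\ref{rem}.

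\begin{thm}\label{T1}
Let $k\geqslant0$ and let $P_k$ be a monic polynomial satisfying \eqref{eigen} with $n=k$. Define
$$
\cL_{k;q}[y](x):=\sum_{\nu=0}^k\Lambda_{k,\nu}(x;q)\,\bigl(D_{q^{-1}}^{k-\nu}\circ D_q^k\,y\bigr)(q^{-\nu}x),
$$
where
\begin{equation}\label{Lambda}
\Lambda_{k,\nu}(x;q):=\frac{q^{-(k-\nu)(\nu+1)}}{[\nu]_q!\,[k-\nu]_q!}
\Bigl(\prod_{\sigma=1}^{\nu}\chi_\sigma^{[k-\sigma]}\Bigr)F_{k-\nu}(x)\,\bigl(D_q^{k-\nu}P_k\bigr)(x).
\end{equation}
Then, as operators on polynomials,
\begin{equation}\label{factor}
\cL_{k;q}=q^{(1-d)\binom k2}\prod_{\sigma=0}^{k-1}(\cL_q-\chi_\sigma).
\end{equation}
In particular, for any $n\geqslant0$, every solution $P_n$ of \eqref{eigen} satisfies
\begin{equation}\label{main}
\cL_{k;q}[P_n]=\Xi_n(k;q)\,P_n,\qquad \Xi_n(k;q):=\prod_{\sigma=0}^{k-1}\chi_{n-\sigma}^{[\sigma]},
\end{equation}
and we have
\begin{equation}\label{Xi}
\Xi_n(k;q)=\begin{cases}
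\ds q^{(1-d)\binom k2}\bigl(-\Psi'(0)\bigr)^k\prod_{\sigma=0}^{k-1}\bigl([n]_{q^{-1}}-[\sigma]_{q^{-1}}\bigr)&\text{if }d=0,1,\\[3mm]
\ds q^{-\binom{k+1}2}\prod_{\sigma=0}^{k-1}\Bigl([n]_{q^{-1}}(z+[n]_q)-[\sigma]_{q^{-1}}(z+[\sigma]_q)\Bigr)&\text{if }d=2.
\end{cases}
\end{equation}
\end{thm}

When a weight is available, the operator takes a $q$-self-adjoint form.

\begin{cor}\label{C1}
In the setting of Theorem~\ref{T1}, let $X\subset\mathbb{C}\setminus\{0\}$ be stable under $x\mapsto x/q$, and let $W$ be a function on $X$ such that
\begin{equation}\label{Pearson}
q^{-1}D_{q^{-1}}(\Phi W)+\Psi W=0.
\end{equation}
Then $W\,\cL_{k;q}[y]=q^{-k}D_{q^{-1}}^k\bigl(WF_k\,D_q^ky\bigr)$ on $X$, for every polynomial $y$.
\end{cor}

The next two statements involve the $q$-Stirling numbers $c_q$, $S_q$ and the $q$-Jacobi-Stirling numbers $\Jc$, $\JS$, whose definitions are recalled in Section~\ref{sec:numbers}.

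\begin{thm}\label{T2}
Let $P_0,\ldots,P_k$ be monic polynomials satisfying \eqref{eigen}. Then, as operators on polynomials,
$$
\cL_q^k=\begin{cases}
\ds\sum_{j=0}^kS_{q^{-1}}(k,j)\,q^{(d-1)\binom j2}\bigl(-\Psi'(0)\bigr)^{k-j}\cL_{j;q}&\text{if }d=0,1,\\[3mm]
\ds\sum_{j=0}^k\JS_k^j(z;q^{-1})\,q^{\binom{j+1}2-k}\,\cL_{j;q}&\text{if }d=2.
\end{cases}
$$
\end{thm}

\begin{cor}\label{C2}
In the opposite direction,
$$
\cL_{k;q}=\begin{cases}
\ds q^{(1-d)\binom k2}\sum_{j=0}^k(-1)^{k-j}c_{q^{-1}}(k,j)\bigl(-\Psi'(0)\bigr)^{k-j}\cL_q^j&\text{if }d=0,1,\\[3mm]
\ds\sum_{j=0}^k(-1)^{k-j}\Jc_k^j(z;q^{-1})\,q^{j-\binom{k+1}2}\,\cL_q^j&\text{if }d=2.
\end{cases}
$$
\end{cor}

\begin{remark}\label{rem}
Apart from dropping orthogonality, these statements differ in three places from the accepted version of \cite{LZ} posted on arXiv. Each change is necessary.
\begin{enumerate}
\item The factor $1/[\nu]_q!$ in \eqref{Lambda} is absent there. It is lost in the proof when $D_q^{k-\nu}P_k/[k]_q!$ is replaced by its monic multiple. Without it, \eqref{main} already fails for $n=k=2$; see \S\ref{sec:Hermite}.
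\item The discussion before \cite[Corollary~1]{LZ} allows a nonzero right-hand side in \eqref{Pearson}. However, for $k=1$ and $y=x$ the conclusion of that corollary is \eqref{Pearson} itself.
\item The signs $(-1)^{k-j}$ in Corollary~\ref{C2}, which come from the definition of the numbers of the first kind, are omitted there.
\end{enumerate}
\end{remark}

The proof in \cite[\S3]{LZ} takes place in the dual of the space of polynomials. It imports from \cite{KM} the orthogonality of every sequence of higher $q$-derivatives and the equations of the corresponding functionals. It then computes ratios of squared norms, applies a Leibniz rule and cancels the functional by regularity. A second route can be assembled from the literature. Following Nikiforov, Suslov and Uvarov \cite[Chapter~3]{NSU}, one computes recursively the second order equation of each $D_q^jP_n$ and its weight, and obtains Rodrigues formulas; see also the Rodrigues operator of Costas-Santos and Marcell\'an \cite[\S3]{CM}. One then expands a product of raising operators by Burchnall's method \cite{Bur}, which Ismail, Koelink and Rom\'an \cite[Theorem~2.1]{IKR} extended to the Askey scheme and its $q$-analogue.

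Our argument is closest to this second route. The operator $\delta$ below is a weight-free form of the conjugated derivative used in those works. On eigenfunctions, Lemma~\ref{key} is the classical equation for $D_q^jP_n$. The concluding use of a Leibniz rule is common to \cite{Bur,IKR,LZ}. What we simplify is everything before that last step. We state the equation as an identity for \emph{all} polynomials, and then both sides visibly vanish in degrees at most $j$. This leaves just two coefficients to compare, whatever the value of $j$. No derived family, norm or weight has to be computed, and \eqref{factor} is obtained without a basis of eigenfunctions.

Section~\ref{sec:numbers} contains the definitions needed for Theorem~\ref{T2}. All the proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:examples} gives two examples.

\section{The $q$-Stirling and $q$-Jacobi-Stirling numbers}\label{sec:numbers}

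The $q$-Stirling numbers \cite{Gould}, normalised as in \cite[\S2]{LZ}, are defined by the polynomial identities
\begin{equation}\label{St}
t^k=\sum_{j=0}^kS_q(k,j)\prod_{\sigma=0}^{j-1}(t-b_\sigma),\qquad
\prod_{\sigma=0}^{k-1}(t-b_\sigma)=\sum_{j=0}^k(-1)^{k-j}c_q(k,j)\,t^j,
\end{equation}
with $b_\sigma=[\sigma]_q$. The $q$-Jacobi-Stirling numbers of \cite{LZ} are defined by
\begin{equation}\label{JSt}
t^k=\sum_{j=0}^k\JS_k^j(z;q)\prod_{\sigma=0}^{j-1}(t-b_\sigma),\qquad
\prod_{\sigma=0}^{k-1}(t-b_\sigma)=\sum_{j=0}^k(-1)^{k-j}\Jc_k^j(z;q)\,t^j,
\end{equation}
with $b_\sigma=[\sigma]_q(z+[\sigma]_{q^{-1}})$.

\section{Proof of the even order $q$-differential equations}\label{sec:proofs}

\subsection{Background}

Put $h:=(q-1)x$ and $\Theta:=\Phi+h\Psi$. Writing out the definitions gives
\begin{align}
\cL_q[y](x)&=h^{-2}\Bigl(\Phi(x)\bigl(y(qx)-y(x)\bigr)-q\,\Theta(x)\bigl(y(x)-y(x/q)\bigr)\Bigr),\label{three}\\
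(D_q^jy)(x)&=h^{-j}\Bigl(q^{-\binom j2}y(q^jx)+\cdots+(-1)^jy(x)\Bigr).\label{Dj}
\end{align}
In \eqref{Dj} the dots stand for constant multiples of $y(q^ix)$ with $0<i<j$, and for $j=0$ there is the single term $y(x)$.

For a rational function $f$, define
$$
(\delta f)(x):=\frac1h\Bigl(f(x)-\frac{\Theta(x)}{\Phi(x/q)}\,f(x/q)\Bigr).
$$
Then $\delta(fg)(x)=(\delta f)(x)\,g(x/q)+q^{-1}f(x)\,(D_{q^{-1}}g)(x)$. Hence the products
$$
t_{\nu,\mu}(x):=q^{-\mu}(\delta^\nu f)(x)\,(D_{q^{-1}}^\mu g)(q^{-\nu}x)
$$
satisfy $\delta t_{\nu,\mu}=t_{\nu+1,\mu}+q^{-\nu}t_{\nu,\mu+1}$. Pascal's rule
$\qbin{k+1}{\nu}{q^{-1}}=\qbin{k}{\nu-1}{q^{-1}}+q^{-\nu}\qbin{k}{\nu}{q^{-1}}$
now gives $\delta^kt_{0,0}=\sum_\nu\qbin{k}{\nu}{q^{-1}}t_{\nu,k-\nu}$ by induction. Since $\qbin{k}{\nu}{q^{-1}}=q^{-\nu(k-\nu)}\qbin{k}{\nu}{q}$, this is the Leibniz rule
\begin{equation}\label{Leibniz}
\delta^k(fg)(x)=\sum_{\nu=0}^kq^{-(k-\nu)(\nu+1)}\qbin{k}{\nu}{q}(\delta^\nu f)(x)\,(D_{q^{-1}}^{k-\nu}g)(q^{-\nu}x).
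\end{equation}

Finally, let $M_j:=q^{(1-d)j}(\cL_q-\chi_j)$. By \eqref{chi},
$$
\chi_n-\chi_j=a\,\frac{q^n+q^{-n}-q^j-q^{-j}}{(q-1)^2}+z\,\frac{q^{-j}-q^{-n}}{q-1}
=q^{-n}[n-j]_q\bigl(a[n+j]_q+z\bigr).
$$
Thus $q^{(1-d)j}(\chi_n-\chi_j)=\chi_{n-j}^{[j]}$, and \eqref{eigen} implies
\begin{equation}\label{MP}
M_jP_n=\chi_{n-j}^{[j]}P_n.
\end{equation}

\subsection{The even order operators}

\begin{lem}\label{key}
For every $j\geqslant0$ and every polynomial $y$,
$$
\delta\bigl(F_{j+1}\,D_q^{j+1}y\bigr)=F_j\,D_q^jM_jy.
$$
\end{lem}

\begin{proof}
We have $F_{j+1}(x)=q^{-jd}F_j(x)\Phi(q^jx)$ and $F_{j+1}(x/q)=q^{-jd}F_j(x)\Phi(x/q)$. After division by $q^{-jd}F_j(x)/h$, the claim therefore reads
\begin{equation}\label{reduced}
\Phi(q^jx)\,(D_q^{j+1}y)(x)-\Theta(x)\,(D_q^{j+1}y)(x/q)=q^jh\,\bigl(D_q^j(\cL_q-\chi_j)y\bigr)(x).
\end{equation}
Fix $x\neq0$. By \eqref{three} and \eqref{Dj}, each side is a linear combination of the values $y(q^ix)$ with $-1\leqslant i\leqslant j+1$. The two extreme coefficients agree:
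$$
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c}
&\text{left-hand side}&\text{right-hand side}\\ \hline
y(q^{j+1}x)&\Phi(q^jx)\cdot q^{-\binom{j+1}2}h^{-j-1}&q^jh\cdot q^{-\binom j2}h^{-j}\cdot(q^jh)^{-2}\Phi(q^jx)\\
y(x/q)&-\Theta(x)\cdot(-h/q)^{-j-1}&q^jh\cdot(-h)^{-j}\cdot qh^{-2}\Theta(x)
\end{array}
$$
So the difference of the two sides is $\sum_{i=0}^jr_i\,y(q^ix)$, with $r_i$ independent of $y$. If $\deg y\leqslant j$, both sides of \eqref{reduced} vanish, because $(\cL_q-\chi_j)y$ has degree less than $j$. Such polynomials take arbitrary values at the $j+1$ distinct points $x,qx,\ldots,q^jx$. Hence every $r_i$ is zero.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T1}]
Applying Lemma~\ref{key} $\nu$ times, we get
\begin{equation}\label{iter}
\delta^\nu\bigl(F_k\,D_q^ky\bigr)=F_{k-\nu}\,D_q^{k-\nu}M_{k-\nu}\cdots M_{k-1}y,\qquad0\leqslant\nu\leqslant k.
\end{equation}
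For $y=P_k$ we have $D_q^ky=[k]_q!$, so \eqref{MP} turns \eqref{iter} into
$$
[k]_q!\;\delta^\nu F_k=\Bigl(\prod_{\sigma=1}^\nu\chi_\sigma^{[k-\sigma]}\Bigr)F_{k-\nu}\,D_q^{k-\nu}P_k.
$$
Now let $y$ be any polynomial, and insert this expression in \eqref{Leibniz} with $f=F_k$ and $g=D_q^ky$. The resulting sum is, term by term, the one defining $\cL_{k;q}[y]$. Together with the case $\nu=k$ of \eqref{iter}, this gives
\begin{equation}\label{all}
\cL_{k;q}[y]=\delta^k\bigl(F_k\,D_q^ky\bigr)=M_0M_1\cdots M_{k-1}y,
\end{equation}
which is \eqref{factor}. Taking $y=P_n$ and using \eqref{MP} gives \eqref{main}. The eigenvalue equals $q^{(1-d)\binom k2}\prod_{\sigma<k}(\chi_n-\chi_\sigma)$, which is \eqref{Xi} by \eqref{chi}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{C1}]
Equation \eqref{Pearson} says that $\Theta(x)W(x)=\Phi(x/q)W(x/q)$. Hence $W\,\delta f=q^{-1}D_{q^{-1}}(Wf)$ on $X$ whenever $f$ is a polynomial divisible by $\Phi$. By \eqref{iter}, this applies to $f=\delta^\nu(F_k\,D_q^ky)$ for each $\nu<k$. Therefore
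$W\,\delta^k(F_k\,D_q^ky)=q^{-k}D_{q^{-1}}^k(WF_k\,D_q^ky)$, and \eqref{all} finishes the proof.
\end{proof}

\subsection{Integral powers of $\cL_q$}

\begin{proof}[\bf Proof of Theorem~\ref{T2} and Corollary~\ref{C2}]
Suppose $d\leqslant1$ and put $b:=-\Psi'(0)$. By \eqref{chi} and \eqref{factor},
$$
\prod_{\sigma=0}^{j-1}\bigl(\cL_q-b\,[\sigma]_{q^{-1}}\bigr)=q^{(d-1)\binom j2}\cL_{j;q}.
$$
In \eqref{St}, replace $q$ by $q^{-1}$ and $t$ by $t/b$, and multiply by $b^k$. We obtain two polynomial identities in $t$ and $b$, which therefore hold also for $b=0$. Setting $t=\cL_q$ gives the two assertions.

If $d=2$, then \eqref{chi} and \eqref{factor} give
$$
\prod_{\sigma=0}^{j-1}\Bigl(q\cL_q-[\sigma]_{q^{-1}}\bigl(z+[\sigma]_q\bigr)\Bigr)=q^{\binom{j+1}2}\cL_{j;q}.
$$
It remains to replace $q$ by $q^{-1}$ in \eqref{JSt} and then to set $t=q\cL_q$.
\end{proof}

\section{Particular cases}\label{sec:examples}

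\subsection{The discrete $q$-Hermite polynomials}\label{sec:Hermite}

This $q$-classical sequence corresponds to $\Phi=1$ and $\Psi=x/(1-q)$. Here $\chi_n^{[j]}=[n]_{q^{-1}}/(q-1)$ and $P_2=x^2+q-1$, so that
$$
\Lambda_{2,0}=\frac1{q^2},\qquad
\Lambda_{2,1}=\frac{(q+1)x}{q^2(q-1)},\qquad
\Lambda_{2,2}=\frac{P_2}{q(q-1)^2},\qquad
\Xi_2(2;q)=\frac{q+1}{q(q-1)^2}.
$$
Since $D_q^2P_2=q+1$ is constant, we find $\cL_{2;q}[P_2]=(q+1)\Lambda_{2,2}=\Xi_2(2;q)P_2$, in agreement with \eqref{main}. Omitting $1/[\nu]_q!$ from \eqref{Lambda} would multiply the left-hand side by $q+1\neq1$.

\subsection{The monomials}

Take $\Phi=x^2$ and $\Psi=x/(1-q)$. Then $\Theta=0$ and $\cL_q=xD_q/(q-1)$. The eigenfunctions $P_n=x^n$, with $\chi_n=[n]_q/(q-1)$, do not form an orthogonal sequence. Now $\delta$ is multiplication by $1/h$ and $F_k=x^{2k}$, so \eqref{all} becomes the classical identity
$$
q^{\binom k2}x^kD_q^k=\prod_{\sigma=0}^{k-1}\bigl(xD_q-[\sigma]_q\bigr).
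$$
Thus this identity and the even order equations of all the $q$-classical families are cases of the same factorisation \eqref{factor}.

\begin{thebibliography}{99}

\bibitem{Bur} J.~L. Burchnall, A note on the polynomials of Hermite, \emph{Quart. J. Math. Oxford} \textbf{12} (1941), 9--11.

\bibitem{CM} R.~S. Costas-Santos and F. Marcell\'an, $q$-Classical orthogonal polynomials: a general difference calculus approach, \emph{Acta Appl. Math.} \textbf{111} (2010), 107--128; arXiv:math/0612097.

\bibitem{EKLWY} W.~N. Everitt, K.~H. Kwon, L.~L. Littlejohn, R. Wellman and G.~J. Yoon, Jacobi-Stirling numbers, Jacobi polynomials, and the left-definite analysis of the classical Jacobi differential expression, \emph{J. Comput. Appl. Math.} \textbf{208} (2007), 29--56.

\bibitem{Gould} H.~W. Gould, The $q$-Stirling numbers of first and second kinds, \emph{Duke Math. J.} \textbf{28} (1961), 281--289.

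\bibitem{Hahn} W. Hahn, \"Uber Orthogonalpolynome, die $q$-Differenzengleichungen gen\"ugen, \emph{Math. Nachr.} \textbf{2} (1949), 4--34.

\bibitem{IKR} M.~E.~H. Ismail, E. Koelink and P. Rom\'an, Generalized Burchnall-type identities for orthogonal polynomials and expansions, \emph{SIGMA} \textbf{14} (2018), 072; arXiv:1802.09190.

\bibitem{KM} L. Kh\'eriji and P. Maroni, The $H_q$-classical orthogonal polynomials, \emph{Acta Appl. Math.} \textbf{71} (2002), 49--115.

\bibitem{Lou} A.~F. Loureiro, New results on the Bochner condition about classical orthogonal polynomials, \emph{J. Math. Anal. Appl.} \textbf{364} (2010), 307--323.

\bibitem{LZ} A.~F. Loureiro and J. Zeng, $q$-differential equations for $q$-classical polynomials and $q$-Jacobi-Stirling numbers, \emph{Math. Nachr.} \textbf{289} (2016), 693--717; arXiv:1309.4968.

\bibitem{NSU} A.~F. Nikiforov, S.~K. Suslov and V.~B. Uvarov, \emph{Classical Orthogonal Polynomials of a Discrete Variable}, Springer, Berlin, 1991.

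\end{thebibliography}

\end{document}
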